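\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\lk}{lk}

\title{On bridges and tunnels of satellite chain links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Gir\~ao, Nogueira and Salgueiro. An $n$-chain link over a $b$-bridge knot has tunnel number $n-1$ when $n\geq 2b$, because it is then an $n$-bridge link. A satellite 3-chain link has tunnel number at least 3, by an argument with linking numbers and the companion torus.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $L$ be a link in $S^3$, with exterior $E(L)$. A family of disjoint properly embedded arcs in $E(L)$ is an \textit{unknotting tunnel system} if drilling them out leaves a handlebody, and the \textit{tunnel number} $t(L)$ is the least size of such a family. The boundary of a handlebody is connected, so $t(L)\geq n-1$ if $L$ has $n$ components.

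A system of $t$ tunnels gives a Heegaard decomposition of $E(L)$ into a handlebody of genus $t+1$ and a compression body containing $\partial E(L)$. In particular, $\pi_1(E(L))$ has rank at most $t(L)+1$. Whether equality holds is a case of Waldhausen's rank versus genus question \cite{Wa}, which for general 3-manifolds has a negative answer \cite{BZ,Li}.

\medskip

Consider $n\geq 2$ disks $D_1,\ldots,D_n$ in $S^3$, indexed cyclically. Suppose that each $D_i$ crosses $D_{i+1}$ along an arc running from $\partial D_i$ to $\partial D_{i+1}$, and that these $n$ disjoint \textit{clasp arcs} are the only intersections. A regular neighborhood of the union of the disks is a solid torus $V$; let $K$ be its core. The link $L$ with components $L_i=\partial D_i$ is an \textit{$n$-chain link over $K$}. It is a \textit{satellite} chain link if $K$ is non-trivial. The twisting of the disks and the signs of the clasps are arbitrary.

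Gir\~ao, Nogueira and Salgueiro showed in \cite{GNS1} that $t(L)=n-1$ for a class of links which includes chains with enough components relative to a diagram of $K$. In \cite{GNS2} they obtained the following two theorems.

\begin{theorem}\label{thm1}
If $K$ has bridge number $b$ and $n\geq 2b$, then every $n$-chain link over $K$ has tunnel number $n-1$.
\end{theorem}

As $H_1(E(L))\cong\mathbb{Z}^n$, rank and genus both equal $n$ for these links.

\begin{theorem}\label{thm2}
Every satellite 3-chain link has tunnel number at least 3.
\end{theorem}

They also note that, by the classification of Eudave-Mu\~noz and Uchida \cite{EU}, no satellite 2-chain link has tunnel number one. This gives the following sharpness statement.

\begin{corollary}\label{cor}
An $n$-chain link over a 2-bridge knot has tunnel number $n-1$ exactly when $n\geq 4$.
\end{corollary}

In this paper we give simpler proofs of both theorems. The proof of Theorem \ref{thm1} in \cite{GNS2} distributes the clasps along a bridge presentation of $K$, adds two families of tunnels, and follows the resulting graph through several isotopies. We keep only the first of these steps and count critical points, as in Schubert's bridge presentations of satellites \cite{Schubert}. The count gives a stronger fact: $L$ has bridge number $n$.

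The proof of Theorem \ref{thm2} in \cite{GNS2} is a case analysis, in nine lemmas, of the intersections of a four-punctured sphere with the tunnels and with meridian disks of the handlebody. We use the torus $\partial V$ instead, and need no intersection graphs. The point is that curves on $\partial V$ are null-homologous in $E(L)$, while essential curves on a torus separating the components of $L$ are not. Cutting an essential torus into annuli along a Heegaard surface is a familiar method in genus two \cite{Ko,MS}, and our division into two cases is that of Casson and Gordon \cite{CG}. Lemma \ref{position} is a case of a known lemma (see Schultens \cite{Schultens}); we include its proof, a sweepout argument in the manner of \cite{RS}.

\medskip

Section \ref{long} contains the proof of Theorem \ref{thm1} and Section \ref{three} that of Theorem \ref{thm2}. Intersections are taken to be transverse, and homology has integer coefficients.

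\section{Bridge number of chain links with many components}\label{long}

Here we prove Theorem \ref{thm1}.

In each $D_i$ take an arc separating its two clasp arcs, and extend it to a meridian disk of $V$. These disks cut $V$ into $n$ cylinders. Each cylinder meets $L$ in a \textit{clasp}, a trivial tangle made of two hooked arcs. After shortening the cylinders, we see $L$ as $n$ small clasps joined by pairs of strands, possibly twisted, which are transverse to the meridian disks of $V$. By sliding along $V$, we can place the clasps at any $n$ points of $K$.

Position $K$ with $b$ maxima and $b$ minima, and take $V$ thin, with horizontal meridian disks away from these critical points. Since $n\geq 2b$, we can \textit{place a clasp at every critical point of $K$}. Place the remaining clasps anywhere else. The strands joining the clasps are now monotone, and each clasp needs only two critical points:

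\begin{itemize}
\item At a regular point of $K$, the lower hook has one maximum and the upper hook has one minimum.
\item At a maximum of $K$, the cylinder is an arch standing on a horizontal plane. Filling in the space under the arch gives a dome, in which the clasp is still a trivial tangle. So, after an isotopy in the dome fixing the endpoints, each hook has one maximum and no other critical point. The case of a minimum is symmetric.
\end{itemize}

Thus $L$ has $2n$ critical points, and so $n$ maxima. As $L$ has $n$ components, its bridge number is $n$.

It remains to recall why an $n$-bridge link has tunnel number at most $n-1$. A bridge sphere cuts the link into two trivial $n$-string tangles. Join the strings of the upper one in a row by $n-1$ arcs, forming an unknotted tree. The exterior of the link and these arcs is homeomorphic to the exterior of the lower tangle, which is a handlebody. Hence $t(L)=n-1$. \qed

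\section{Tunnel number of satellite 3-chain links}\label{three}

Here we prove Theorem \ref{thm2}. Let $L$ be a satellite 3-chain link, and note that $\lk(L_i,L_j)=\pm1$ for all $i\neq j$. Write $X=E(L)$ and $T=\partial V$, and let $E\subset X$ be the exterior of $V$. When $T$ is isotoped in $X$, we let $E$ move with it. We call a torus in $X$ \textit{dividing} if each of its sides in $S^3$ contains a component of $L$. For instance, the components of $\partial X$ are dividing.

\begin{lemma}\label{homology}\leavevmode
\begin{enumerate}
\item[(a)] $X$ is irreducible and $T$ is incompressible in $X$.
\item[(b)] The map $H_1(E)\to H_1(X)$ is zero.
\item[(c)] For a dividing torus $F$, the map $H_1(F)\to H_1(X)$ is injective. In particular, $F$ is incompressible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No sphere separates linked components, so $X$ is irreducible. As $K$ is non-trivial, a compressing disk for $T$ would be a meridian disk of $V$ missing $L$. In the universal cover of $V$, the link $L$ lifts to a chain running from one end to the other. A lift of the disk would separate two consecutive components of this chain, but these are linked.

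(b) A class in $H_1(X)$ is determined by its linking numbers with the $L_i$, and $E$ misses the disks $D_i$.

(c) Let $P\supset L_i$ and $P'\supset L_j$ be the sides of $F$ in $S^3$. By Mayer--Vietoris and Alexander duality, $H_1(F)\cong H_1(P)\oplus H_1(P')$, with both summands infinite cyclic. The homomorphism $\lk(\,\cdot\,,L_j)$ on $H_1(P)$ is non-zero on $L_i$, so it is injective. The same holds for $\lk(\,\cdot\,,L_i)$ on $H_1(P')$. Hence a class in $H_1(F)$ which links neither $L_i$ nor $L_j$ is zero.
\end{proof}

An essential curve of $T$ is non-trivial in $\pi_1(X)$ by (a), and trivial in $H_1(X)$ by (b). Therefore, by (c),
\begin{equation}\label{star}\tag{$*$}
\text{\textit{no essential curve of $T$ is homotopic in $X$ into a dividing torus.}}
\end{equation}

A disk in a compression body $W$ is \textit{essential} if its boundary is essential in $\partial_+W$. A Heegaard decomposition is \textit{weakly reducible} if its two sides contain disjoint essential disks, and \textit{strongly irreducible} otherwise. We use two elementary facts about a compression body $W$ which is not a product.

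\begin{enumerate}
\item[(F1)] An incompressible torus in $W$ is parallel to a component of $\partial_-W$.
\item[(F2)] Given disjoint incompressible annuli in $W$ with boundary in $\partial_+W$, none of them parallel into $\partial_+W$, some essential disk misses them all.
\end{enumerate}
For (F2), take an essential disk meeting the annuli minimally. If it meets them, an outermost arc gives a boundary compression of one annulus, disjoint from the others, and this turns that annulus into the required disk.

We say that a compression body $C\subset X$ has \textit{type $k$} if $\partial_+C$ has genus $k$ and $\partial_-C$ consists of $k$ dividing tori. One of type 1 is a product, which we call a \textit{collar}. The genus of $\partial_+$ is never less than the total genus of $\partial_-$. Hence every essential disk separates a compression body of type $k$ into two, whose types are positive and add up to $k$.

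\begin{lemma}\label{annulus}
Let $C$ have type 2, and let $A\subset T$ be an annulus, essential in $T$ and properly embedded in $C$, with $\partial A\subset\partial_+C$. Then $A$ is parallel into $\partial_+C$.
\end{lemma}

\begin{proof}
Otherwise, by (F2), an essential disk misses $A$. It cuts $C$ into two collars, and one of them contains $A$, contradicting \eqref{star}.
\end{proof}

In the next two lemmas, $M\subset X$ is a submanifold bounded by dividing tori, and $M=C\cup_\Sigma W$ is a Heegaard decomposition with $C$ of type 2 or 3. By Lemma \ref{homology}, $M$ is irreducible.

\begin{lemma}\label{disks}
If an essential disk $D\subset C$ cuts off a collar $N$, then no essential disk of $W$ has its boundary in $\Sigma\cap N$. In particular, if $C$ has type 2, the decomposition is strongly irreducible.
\end{lemma}

\begin{proof}
The boundary of such a disk is inessential in the dividing torus $\partial_+N$, so it is parallel in $\Sigma$ to $\partial D$. The two disks then give a sphere which separates the tori of $\partial_-C$. This is impossible, as $M$ is irreducible.
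\end{proof}

\begin{lemma}[cf.\ \cite{Schultens}]\label{position}
If the decomposition is strongly irreducible and $T\subset M$, then $T$ can be isotoped in $M$ so that $\Sigma$ cuts it into annuli, essential in $T$, none of which is parallel into $\Sigma$.
\end{lemma}

\begin{proof}
By (F1) and \eqref{star}, $T$ cannot be isotoped off $\Sigma$. Sweep out $M$ by copies $\Sigma_s$ of $\Sigma$, $0<s<1$, running from a spine of $C$ to a spine of $W$, and generic with respect to $T$. Call a regular value $s$ \textit{low} (respectively, \textit{high}) if a curve of $T\cap\Sigma_s$ bounds an essential disk on the side of $C$ (respectively, $W$). As $T$ meets both spines, values near $0$ are low and values near $1$ are high. If two regular values are separated by at most one tangency, their curves can be made disjoint in $\Sigma$, so one cannot be low and the other high. Hence some regular value $s$ is neither, and we take $\Sigma=\Sigma_s$.

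A curve of $T\cap\Sigma$ which is inessential in $T$ is now inessential in $\Sigma$, since an exception innermost in $T$ would make $s$ low or high. Remove these curves by an isotopy, using irreducibility. Then, as long as some annulus of $T$ is parallel into $\Sigma$, push an innermost one across $\Sigma$. Each such move removes two curves, so the process ends.
\end{proof}

Suppose now that $t(L)<3$. Then $t(L)=2$, so $X=C\cup_\Sigma H$, where $C$ has type 3 and $H$ is a handlebody of genus 3. Every essential disk $D$ of $C$ cuts it into a collar $N$ and a compression body $C'$ of type 2.

\bigskip

\noindent\textbf{Case 1:} The decomposition is weakly reducible.

\medskip

Let $D\subset C$ and $D'\subset H$ be disjoint essential disks. By Lemma \ref{disks}, $\partial D'$ lies in $\partial_+C'$ and is not parallel to $\partial D$, so it is essential in $\partial_+C'$. We may assume that it is non-separating. Indeed, otherwise it bounds a punctured torus in $\partial_+C'-D$, which together with $D'$ bounds a solid torus in $H$, and we replace $D'$ by a meridian disk of that solid torus.

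Let $M_1$ be the union of $C'$ and a 2-handle with core $D'$, and let $M_2$ be the closure of $X-M_1$. They meet in a dividing torus $F$. The manifold $M_2$ is obtained by cutting $H$ along $D'$, which gives a handlebody of genus 2, and attaching a 2-handle along the essential separating curve $\partial D$. So each of $M_1$ and $M_2$ has a Heegaard decomposition with a side of type 2. For $M_1$ this side is a copy of $C'$, and for $M_2$ its negative boundary is $F\cup\partial_-N$. By Lemma \ref{disks}, both decompositions are strongly irreducible.

As $T$ and $F$ are incompressible, we can isotope $T$ to meet $F$ only in essential curves. By \eqref{star} there are none, so $T$ lies in $M_1$ or in $M_2$. There, Lemma \ref{position} gives an annulus of $T$ in the side of type 2 which is not parallel into the Heegaard surface. This contradicts Lemma \ref{annulus}.

\bigskip

\noindent\textbf{Case 2:} The decomposition is strongly irreducible.

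\medskip

Position $T$ as in Lemma \ref{position}. By (F2), we can choose the essential disk $D\subset C$ disjoint from $T$. By \eqref{star}, the collar $N$ misses $T$. Since $N$ meets $\partial X$, it also misses $E$. By Lemma \ref{annulus}, each annulus $A$ of $T\cap C$ is parallel into $\partial_+C'$, through a solid torus $P_A\subset C'$. As $T$ separates $E$ from $\partial_-C'$, every component of $C\cap E$ lies in some $P_A$. So every component of $\Sigma\cap E$ lies in an annulus $P_A\cap\partial_+C'$. Being bounded by essential curves, it is itself an annulus.

Each of these annuli separates $E$, because it forms a closed surface in $S^3$ with an annulus of $T$. An outermost one, $R$, cuts off a submanifold $Q\subset E$ which meets $\Sigma$ only in $R$. Then $\partial Q=R\cup A$, where $A$ is one of the annuli into which $\Sigma$ cuts $T$. We show that $A$ is parallel to $R$, contrary to the position of $T$.

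If $Q\subset C$, then $Q$ is the side of $A$ in $C'$ which misses $\partial_-C'$. That is, $Q=P_A$, as required.

If $Q\subset H$, then $Q$ is cut from a handlebody by an incompressible annulus and has torus boundary, so it is a solid torus. The map $H_1(H)\to H_1(X)$ is a surjection $\mathbb{Z}^3\to\mathbb{Z}^3$, hence an isomorphism. By Lemma \ref{homology}(b), the first map in
\[
H_1(Q)\longrightarrow H_1(H)\longrightarrow H_1\big(H,\overline{H-Q}\big)\cong H_1(Q,A)
\]
is therefore zero. But the composition is onto, since $A$ is connected. Thus $H_1(Q,A)=0$, so $A$ runs once along the solid torus $Q$ and is parallel to $R$.

\medskip

Both cases are impossible, and so $t(L)\geq 3$. \qed

\begin{thebibliography}{99}

\bibitem{BZ} M. Boileau, H. Zieschang, \textit{Heegaard genus of closed orientable Seifert 3-manifolds}, Invent. Math. 76 (1984), pp. 455--468.

\bibitem{CG} A. Casson, C. McA. Gordon, \textit{Reducing Heegaard splittings}, Topology Appl. 27 (1987), pp. 275--283.

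\bibitem{EU} M. Eudave-Mu\~noz, Y. Uchida, \textit{Non-simple links with tunnel number one}, Proc. Amer. Math. Soc. 124 (1996), pp. 1567--1575.

\bibitem{GNS1} D. Gir\~ao, J. M. Nogueira, A. Salgueiro, \textit{On links minimizing the tunnel number}, arXiv:2006.01729.

\bibitem{GNS2} D. Gir\~ao, J. M. Nogueira, A. Salgueiro, \textit{On unknotting tunnel systems of satellite chain links}, arXiv:2104.09861.

\bibitem{Ko} T. Kobayashi, \textit{Structures of the Haken manifolds with Heegaard splittings of genus two}, Osaka J. Math. 21 (1984), pp. 437--455.

\bibitem{Li} T. Li, \textit{Rank and genus of 3-manifolds}, J. Amer. Math. Soc. 26 (2013), pp. 777--829.

\bibitem{MS} K. Morimoto, M. Sakuma, \textit{On unknotting tunnels for knots}, Math. Ann. 289 (1991), pp. 143--167.

\bibitem{RS} H. Rubinstein, M. Scharlemann, \textit{Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996), pp. 1005--1026.

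\bibitem{Schubert} H. Schubert, \textit{\"Uber eine numerische Knoteninvariante}, Math. Z. 61 (1954), pp. 245--288.

\bibitem{Schultens} J. Schultens, \textit{Additivity of tunnel number for small knots}, Comment. Math. Helv. 75 (2000), pp. 353--367.

\bibitem{Wa} F. Waldhausen, \textit{Some problems on 3-manifolds}, Proc. Sympos. Pure Math. 32 (1978), pp. 313--322.

\end{thebibliography}

\end{document}
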